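\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hom}{\mathcal Hom}
\newcommand{\End}{\mathcal End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Differential equations in characteristic $p^N$]{Counting linear differential equations of arbitrary order in characteristic $p^N$}
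\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the linear differential operators of order $n$ and degree $r$ over the truncated Witt ring $W_N(k)$ that have a given general leading coefficient and a full set of solutions. This answers a question of Wakabayashi for such operators, for all $p$, $n$, $r$ and $N$. The operators are counted by cyclic Gelfand--Tsetlin patterns that interlace modulo every power of $p$ up to $p^N$, and their number is $\alpha(p)\beta(p)^{N-1}$ for explicit polynomials $\alpha$ and $\beta$. The corresponding dormant opers of level $N$ have generically \'etale moduli and lift uniquely to characteristic $p^N$. We prove the same in genus one. In every higher genus we obtain unique liftings, and a counting formula in terms of the generalized Verschiebung, for equations with sufficiently many apparent singularities.
\end{abstract}

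\maketitle
\tableofcontents

\section{Introduction}

\subsection{Differential operators over truncated Witt rings}

Let $k$ be an algebraically closed field of characteristic $p$, and let $W_N$ be its ring of Witt vectors of length $N$. Put $\theta:=x\frac{d}{dx}$, and consider an operator of order $n$ and degree $r\geq1$,
\begin{equation}\label{L}
L=f_0\theta^n+f_1\theta^{n-1}+\cdots+f_n=\sum_{i=0}^r x^iP_i(\theta),\qquad f_a\in W_N[x],\quad \deg f_a\le r,
\end{equation}
with $f_0\not\equiv 0 \bmod p$. It {\bf has a full set of solutions} if it kills $n$ rational functions over $W_N$ whose Wronskian is nonzero modulo $p$. This forces $n\le p$. For $N=1$ the condition is the vanishing of the $p$-curvature, on which the Grothendieck--Katz conjecture is built.

\subsection{The counting problem}

Wakabayashi \cite[\S1.2]{W2} asked how many equations in characteristic $p^N$ have a full set of solutions. For $N=1$ these are the dormant opers. They were counted by Ihara \cite{Ih} and Mochizuki \cite{Mo} in order two, and studied in higher order in \cite{W1}. The case $N=r=1$ of \eqref{L} is the interlacing criterion for hypergeometric operators of Katz \cite[5.5.2.1]{Ka2} (see also \cite{BH}), which Mori and Wakabayashi \cite{MW} applied to dormant opers.

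For $N>1$, the problem was solved for $n=2$ on general curves in \cite{W2}. That work attaches to an equation modulo $p^N$ its {\it diagonal reduction}, a dormant oper of level $N$ in characteristic $p$. It shows that the moduli space of these objects is generically \'etale over the moduli of curves, and deduces that diagonal reduction is bijective. The analogous statements for $n>2$ are left there as conjectures \cite[\S\S1.3, 8.8]{W2}, together with a formula saying that each level multiplies the count by the degree of the generalized Verschiebung \cite[\S10.8]{W2}. That formula was treated for $n=2$ by Kondo and Wakabayashi \cite{KW}; see also \cite{Zh}.

The subject of this paper is the range $n\geq3$, $N\geq2$. The proofs are uniform in $n$ and $N$.

\subsection{Operators on the projective line}

For $n$-element subsets $A,B$ of $\Z/q\Z$, write $A\prec B$ if they have representatives
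\begin{equation}\label{inter}
a_1\le b_1<a_2\le b_2<\cdots<a_n\le b_n<a_1+q .
\end{equation}
Write $|A|$ for the sum of the elements of $A$. A {\bf pattern of level $N$} is a sequence $(A_0,\dots,A_r)$ of $n$-element subsets of $\Z/p^N\Z$, each mapping injectively to $\F_p$, such that
\[
A_0\prec A_1\prec\cdots\prec A_r\quad\text{modulo } p^j\text{ for every } j=1,\dots,N .
\]

Suppose that $f_0$ has $r$ roots $t_1,\dots,t_r$ that are distinct and nonzero modulo $p$. If $L$ has a full set of solutions, we shall see that $P_0$ and $P_r$ are unit multiples of $\prod_{a\in A}(\theta-a)$ and $\prod_{b\in B}(\theta-b)$ for subsets $A,B\subseteq\Z/p^N\Z$. Moreover, the local exponents at $t_i$ are $0,\dots,n-2,n-1+e_i$ with $e_i\in\Z/p^N\Z$. We call $A$, $B$, $e_1,\dots,e_r$ the {\bf exponents} of $L$.

Let $\mathbb S$ be the $\mathbb Q$-vector space with basis $\{0,1\}^r$. For $0\le i\le r$, let $h_i\in\mathrm{End}(\mathbb S)$ change the $i$-th digit from $1$ to $0$ (if $i>0$) and the $(i+1)$-st digit from $0$ to $1$ (if $i<r$); it kills the basis vectors for which this is impossible. On $\mathbb S^{\otimes p}$, let $H_i$ be the sum of the $p$ copies of $h_i$, and let $\sigma$ be the cyclic shift of the factors. Set
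\begin{align*}
\alpha_{n,r}(p)&:=\text{the coefficient of $T^n$ in }\tr\big(((1+h_r)\cdots(1+h_1)(1+Th_0))^p\big),\\
\beta_{n,r}(p)&:=\tr\big(\sigma\,(H_r\cdots H_1H_0)^n\big).
\end{align*}

\begin{intthm}[cf. Theorem \ref{main} and Proposition \ref{count}]\label{A}
Fix $f_0\in W_N[x]$ of degree $r$ with general reduction modulo $p$, and consider the operators \eqref{L} with leading coefficient $f_0$ that have a full set of solutions.
\begin{itemize}
\item[(i)] The number of those with exponents $A$, $B$, $e_1,\dots,e_r$ equals the number of patterns of level $N$ with $A_0=A$, $A_r=B$ and $|A_i|-|A_{i-1}|=e_i$.
\item[(ii)] Their total number is $\alpha_{n,r}(p)\,\beta_{n,r}(p)^{N-1}$. Both $\alpha_{n,r}$ and $\beta_{n,r}$ are polynomials in $p$ of degree $n(r+1)$.
\end{itemize}
\end{intthm}

For instance, the number of hypergeometric operators ($f_0=1-x$) of order $n$ with a full set of solutions modulo $p^N$ is
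\begin{equation}\label{hyp}
\frac pn\binom{p+n-1}{2n-1}\Big(\sum_{m=1}^{p}m^n(p+1-m)^n-\sum_{m=1}^{p-2}m^n(p-1-m)^n\Big)^{N-1}.
\end{equation}

\subsection{Generic \'etaleness and canonical liftings}

Theorem \ref{A} rests on the following higher-order version of the main results of \cite{W2}. Dormant opers of level $N$ are defined in Section \ref{S2}.

\begin{intthm}[cf. Theorem \ref{main} and Corollary \ref{etale}]\label{B}
\leavevmode
\begin{itemize}
\item[(i)] In the situation of Theorem \ref{A}, every dormant oper of level $N$ is the diagonal reduction of exactly one operator with a full set of solutions.
\item[(ii)] The same holds for operators $\theta^n+q_1\theta^{n-1}+\cdots+q_n$ on a general $r$-pointed curve of genus one, where $\theta$ is a nowhere vanishing vector field and the $q_a$ have at most simple poles, at the marked points. Those with a full set of solutions are counted by the patterns with $A_0=A_r$.
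\item[(iii)] For $1<n<p$, the generic \'etaleness conjecture of \cite[\S8.8]{W2} holds in genus $0$ and at every level whenever all but two of the radii have the form $\{0,1,\dots,n-2,c\}$.
\end{itemize}
\end{intthm}

\subsection{Curves of higher genus}

Let $g>1$. Write $\deg(\mathrm{Ver}^n_g)$ for the generic degree of Frobenius pull-back on the moduli space of rank $n$ stable bundles with trivial determinant on the generic curve of genus $g$. A {\it simple apparent singularity} is a point where the coefficients have simple poles and the local exponents are $0,\dots,n-2,n$.

\begin{intthm}[cf. Theorem \ref{genus}]\label{C}
Let $1<n<p$, let $d$ be sufficiently large in terms of $(g,n,p)$, and put $r:=nd+n(n-1)(g-1)$. Take a general $r$-pointed curve of genus $g$ over $W_N$ with a general line bundle $\cL$ of degree $d$. Let $s_N$ be the number of monic operators of order $n$ on $\cL$ with simple apparent singularities at the marked points, no other singularities, and a full set of solutions. Then diagonal reduction is bijective for these operators, $0<s_1<\infty$, and
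\[
s_N=s_1\cdot\big(p^g\deg(\mathrm{Ver}^n_g)\big)^{N-1}.
\]
\end{intthm}

The factor $p^g$ comes from the determinant, so this is the growth predicted in \cite[\S10.8]{W2}. We do not settle the conjectures of \cite{W2} for curves without marked points or for arbitrary radii.

Several ideas are taken from \cite{W2}: diagonal reduction (which goes back in part to \cite[Chapter II]{Mo}), the description of higher-level structures by gradings, and the proof of properness by a nilpotent limit. What makes higher order accessible is that we put no logarithmic structure at the zeros of the leading coefficient and record only a line there. The Higgs fields that control every level are then determined, on a chain of projective lines, by their diagonal values at the nodes and ends. This one fact gives properness, \'etaleness and unique lifting.

\subsection{Notation and conventions}

We assume $1\le n\le p$. An object over $W_N$ is {\it general} if its reduction modulo $p$ lies in a dense open substack, depending on $n$ and $N$, of the relevant moduli stack over $\F_p$. For a curve $X/S$ in characteristic $p$, we regard the structure sheaf $\cO_j$ of the $j$-th Frobenius twist $X^{(j)}$ as a subsheaf of $\cO_X$, and write $z_j:=z^{p^j}$. We freely use Cartier's theorem that a connection on a smooth curve has zero $p$-curvature exactly when it has local horizontal frames \cite[Theorem 5.1]{Ka1}.

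\section{Dormant opers of finite level}\label{S2}

This section describes the passage from one level to the next and its behavior in families.

\subsection{Operators and jets}

A {\bf datum} over a noetherian scheme $S$ is a collection $(X,\Sigma,D,\cL)$. Here $X/S$ is a proper nodal curve with connected geometric fibers, $\Sigma$ and $D=t_1+\cdots+t_r$ are sums of mutually disjoint sections of the smooth locus, and $\cL$ is a line bundle. Put $\omega:=\omega_{X/S}(\Sigma)$. We require that each component of each fiber meet $D$ and that $\omega$ have nonnegative degree on it. Let $U$ be the smooth locus with $\Sigma$ and $D$ removed.

An {\bf operator} is a differential operator $L:\cL\to\cL\otimes\omega^{n}(D)$ locally of the form
\[
\partial^n+q_1\partial^{n-1}+\cdots+q_n,\qquad q_a\in\cO_X(D),
\]
where $\partial$ generates $\omega^\vee$. For $(\PP^1,0+\infty,\mathrm{div}_0 f_0,\cO)$, the operators are those in \eqref{L} divided by $f_0$.

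Let $\cJ$ be the bundle of jets $(y,\partial y,\dots,\partial^{n-1}y)$ of sections of $\cL$. Let $\ell\subseteq\cJ$ be the line subbundle of vectors $(0,\dots,0,*)$, and let $\cJ^\ell\subseteq\cJ$ consist of the sections whose values along $D$ lie in $\ell$. An operator defines the companion connection
\[
\nabla_L:\cJ\to\cJ^\ell\otimes\omega(D),
\]
whose horizontal sections are the jets of solutions. Operators are the global sections of a torsor under
\[
\cB_0:=\Hom(\cJ,\ell)\otimes\omega(D),
\]
with $\nabla_{L+\phi}=\nabla_L+\phi$. The graded pieces of $\cB_0$ are $\omega^a(D)$ for $1\le a\le n$, so $H^1(\cB_0)=0$ on every fiber by duality.

\subsection{Level structures}

In the rest of this section $S$ has characteristic $p$. A {\bf chart} at a smooth point is an affine neighborhood with an \'etale coordinate $z$ that cuts out the marked sections in it (so $z$ is invertible if there are none). At each node we fix an \'etale chart $xy=c$. There $z^d$ stands for $x^d$ where $x$ is invertible and for $y^{-d}$ where $y$ is invertible. On every chart $dz/z$ generates $\omega(D)$, and $\cO_X$ is graded by $\Z/p^j\Z$, with $\deg z=1$ and degree zero part $\cO_j$.

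\begin{defi}
A {\bf structure of level $j\geq0$} is an $\cO_j$-submodule $\cV\subseteq\cJ|_U$ with the following property. Near every point of $X$ there are a frame $v_1,\dots,v_n$ of $\cJ$ and integers $d_1,\dots,d_n$ such that the $z^{d_a}v_a$ form a basis of $\cV$, and such that
\begin{equation}\label{shape}
d_1=\cdots=d_{n-1}=0\quad\text{and}\quad v_n\in\cJ^\ell\qquad\text{at points of }D.
\end{equation}
Such a frame is {\bf adapted}. The $d_a \bmod p^j$ at a node or a point of $\Sigma$ are the {\bf exponents} there. The exponent at $t_i$ is $e_i:=d_n \bmod p^j$. A {\bf refinement} of $\cV$ is a structure $\cV'$ of level $j+1$ with $\cO_j\cV'=\cV$.
\end{defi}

Changing $z$ at a smooth point only multiplies the $v_a$ by units. The unique structure of level $0$ is $\cJ|_U$. Giving $v_a$ degree $-d_a$ makes $\cJ$ and $\cJ^\ell$ graded modules on the chart. The part of degree $m$ consists of the sections that lie in $z^m\cV$ over $U$, so the grading does not depend on the frame. Conversely, any grading of the module $\cJ$ has local homogeneous frames: at a marked point or node, lift a homogeneous basis of the fiber. One can arrange \eqref{shape} exactly when $t_i^*\ell$ is a graded submodule of $t_i^*\cJ$ with quotient in degree $0$.

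Let $\cK_j$ be the sheaf on $X^{(j)}$ of $\End(\cV)$-valued forms $\phi\,dz_j/z_j$ such that the linear extension of $\phi$ maps $\cJ$ into $\cJ^\ell$. We often write $\phi$ for the form. On a chart, $\cK_j$ is the degree zero summand of $\Hom(\cJ,\cJ^\ell)$. Hence it is coherent, flat over $S$, and compatible with base change. A refinement determines a {\bf Cartier operator}
\[
C:\cK_j\to\cK_{j+1}.
\]
On a chart this is the projection onto degree $0 \bmod p^{j+1}$. The projections glue, because over $U$ they are the usual Cartier operator applied to matrix entries in a basis of $\cV'$.

Given a connection $\nabla$ on the $\cO_j$-module $\cV$ and a chart, define an endomorphism $\Theta$ of $\cJ|_U$ by
\[
\Theta(z^ms):=z^m\,\nabla_{z_j\partial/\partial z_j}(s)\qquad(s\in\cV,\ 0\le m<p^j).
\]
The $p$-curvature of $\nabla$ is $(\Theta^p-\Theta)\,dz_{j+1}/z_{j+1}$. Call $\nabla$ {\bf admissible} if $\Theta(\cJ)\subseteq\cJ^\ell$ on every chart.

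\begin{lemma}\label{refine}
Admissible connections form a torsor under $\cK_j$. Taking horizontal sections identifies those of zero $p$-curvature with the refinements of $\cV$.
\end{lemma}

\begin{proof}
For the connection whose horizontal sections are a refinement, $\Theta$ acts on the part of degree $m+cp^j$ ($0\le m<p^j$) as multiplication by $c$. By \eqref{shape}, this connection is admissible. An adapted frame defines a local refinement, so admissible connections exist locally. Adding $\phi$ to $\nabla$ adds the linear extension of $\phi$ to $\Theta$, and the first assertion follows.

Let $\nabla$ be admissible of zero $p$-curvature, with kernel $\cV'$. Then $\cJ|_U=\bigoplus_m z^m\cV'$, where $m$ runs modulo $p^{j+1}$. The projections of this decomposition are the projections of level $j$ composed with polynomials in $\Theta$. They therefore preserve $\cJ$, which is thus graded modulo $p^{j+1}$. On $t_i^*\cJ$ the operator $\Theta$ has image in $t_i^*\ell$. Hence $t_i^*\ell$ is graded, with quotient in degree $0$.
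\end{proof}

\begin{defi}
A {\bf dormant oper of level $N\geq1$} is a structure of level $N$ whose underlying structure of level $1$ is the kernel of $\nabla_L$ for an operator $L$. Put $\cB_j:=\cK_j$ for $1\le j\le N$. Over a field, the oper is {\bf ordinary} if
\[
C:H^0(\cB_j)\to H^0(\cB_{j+1})
\]
is bijective for $0\le j<N$.
\end{defi}

We regard $\cJ|_U$ as the dormant oper of level $0$. For a dormant oper $\cV$ of level $j$, let $\mathrm{Conn}(\cV)$ be the set of admissible connections if $j\geq1$, and the set of companion connections if $j=0$. In both cases this is the set of sections of a $\cB_j$-torsor. Its elements of zero $p$-curvature are the dormant opers refining $\cV$.

\subsection{The sheaves $\cB_j$ at special points}

\begin{lemma}\label{local}
Let $\cV$ be a dormant oper of level $j\geq1$ over an algebraically closed field.
\begin{itemize}
\item[(i)] At a node or point $P$ of $\Sigma$, the exponents are distinct modulo $p$. In an adapted frame, the values $\phi(P)$ of local sections of $\cB_j$ are exactly the diagonal matrices, and $(C\phi)(P)$ is the diagonal part of $\phi(P)$ for $\phi\in\cB_{j-1}$. Taking the diagonal part maps the fiber of $\cB_0$ at $P$ bijectively onto the diagonal matrices.
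\item[(ii)] Suppose that $X$ is smooth. Let $\cE_j$ be the vector bundle on $X^{(j)}$ of sections of $\cJ$ lying in $\cV$. It has the local basis $z^{d_a}v_a$, with $0\le d_a<p^j$. Its fibers at $\Sigma$ carry the flags defined by the order of vanishing, and its fiber at $t_i$ contains the vector $\eta_i:=z^{d_n}v_n$. Then $\cB_j$ is the sheaf of logarithmic $\End(\cE_j)$-valued forms whose residues preserve the flags at $\Sigma$ and have image in the line of $\eta_i$ at $t_i$. At $P\in\Sigma$, one has $\phi(P)=0$ exactly when the residue is nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
The residue of $\nabla_L$ at $P$ is diagonal in an adapted frame, with eigenvalues $-d_a$. It is also, up to sign, a companion matrix, and a generator of $\ell$ is a cyclic vector for it. So the eigenvalues are distinct, and all coordinates of that generator are nonzero. This gives (i).

For (ii), a matrix entry $\phi_{ba}$ in the basis of $\cE_j$ becomes $z^{d_b-d_a}\phi_{ba}$ in the adapted frame. This gives the assertions at $\Sigma$. Near $t_i$, the sections of $\cJ^\ell$ lying in $\cV$ form $\cO_j\eta_i+z_j\cE_j$. Hence a section of $\cB_j$ maps $\cE_j$ into this module. Conversely, if $\phi$ does so, then $\phi(v_n)=z^{-d_n}\phi(\eta_i)$ lies in $\cJ^\ell$, and so do the other $\phi(v_a)$.
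\end{proof}

\subsection{Deformations}

\begin{prop}\label{hensel}
Let $S=\operatorname{Spec}R$, where $R$ is a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field, and let $\bar X$ be the special fiber. Let $\cV$ be a dormant oper of level $j\geq0$ over $R$ with $H^1(\bar X,\cB_j)=0$. Suppose given a dormant oper refining $\cV$ on $\bar X$ for which $C:H^0(\bar X,\cB_j)\to H^0(\bar X,\cB_{j+1})$ is bijective. Then it lifts uniquely to a dormant oper refining $\cV$ over $R$, and $C$ is bijective on the generic fiber as well.
\end{prop}

\begin{proof}
By the vanishing of $H^1$, the set $\mathrm{Conn}(\cV)$ is a nonempty torsor under the finite free module $H^0(X,\cB_j)$, and its formation commutes with base change. Let $\nabla$ be an element modulo $\pi^{m+1}$ which has zero $p$-curvature modulo $\pi^m$ and lifts the given one ($m\geq1$).

Locally, lift an adapted frame of the refinement modulo $\pi^m$ to a frame that is homogeneous for $\cV$ and satisfies \eqref{shape}. This defines a local admissible connection $\nabla^0\equiv\nabla \bmod\pi^m$ of zero $p$-curvature. Write $\nabla=\nabla^0+\pi^m\phi$ with $\phi\in\cK_j|_{\bar X}$. Then
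\begin{equation}\label{lin}
\Theta^p-\Theta=\pi^m\big((\operatorname{ad}\Theta^0)^{p-1}\phi-\phi\big)=-\pi^mC(\phi).
\end{equation}
So the $p$-curvature of $\nabla$ is $\pi^m$ times an element of $H^0(\bar X,\cB_{j+1})$. Adding $\pi^m\phi'$ to $\nabla$, with $\phi'\in H^0(\bar X,\cB_j)$, subtracts $C(\phi')$ from this element. Exactly one choice of $\phi'$ makes it zero. Passing to the limit proves the first assertion.

Since $H^0(X,\cB_{j+1})/\pi$ injects into $H^0(\bar X,\cB_{j+1})$, the map $C$ between finite free $R$-modules is bijective modulo $\pi$. It is therefore bijective.
\end{proof}

\begin{lemma}\label{spread}
Let $S$ be integral of finite type over $\F_p$ and let $X/S$ be smooth. Fix exponents modulo $p^N$ at the marked points. Suppose that the geometric generic fiber has finitely many dormant opers with these exponents at each level $j\le N$, all of them ordinary. Then, over a dense open subset of $S$, those of level $N$ form a finite \'etale scheme and are all ordinary.
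\end{lemma}

\begin{proof}
Suppose that the opers of level $j$ form a finite \'etale scheme $Z_j$, starting from $Z_0=S$. Shrink $S$ so that the cohomology sheaves of $\cB_j$ on $Z_j$ are locally free and the class of the torsor is, on each component, zero or nowhere zero. Then $\mathrm{Conn}$ is represented by an affine bundle over some of the components of $Z_j$. The vanishing of the $p$-curvature is a closed condition, and the exponents are locally constant. This gives a scheme $Z_{j+1}$ of finite type. Its generic fiber is finite, and by \eqref{lin} its tangent spaces are the kernels of $C$, hence zero. After shrinking $S$ again, $Z_{j+1}$ is finite \'etale and $C$ is bijective on all fibers.
\end{proof}

\section{Canonical diagonal liftings}

Let $(X,\Sigma,D,\cL)$ be a datum over $W_N$ with $X$ smooth. An operator modulo $p^j$ {\bf has a full set of solutions} if its companion connection has a horizontal frame at the generic point. Over $U$, the constructions of this section are the diagonal reduction of \cite[\S3]{W2}. The point is to control them at $D$.

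\subsection{Diagonal reduction}

\begin{prop}\label{diag}
Let $L$ be an operator modulo $p^j$ with a full set of solutions, where $1\le j\le N$.
\begin{itemize}
\item[(i)] Near every closed point there are a frame $v_a$ and integers $d_a$ satisfying \eqref{shape} with $\nabla_Lv_a=-d_av_a\,dz/z$. The reductions modulo $p$ of the horizontal sections over $U$ form a dormant oper $\cV(L)$ of level $j$, to which these frames are adapted.
\item[(ii)] If $j<N$, each lifting $L'$ of $L$ modulo $p^{j+1}$ determines an element $\delta(L')$ of $\mathrm{Conn}(\cV(L))$, and $\delta(L'+p^j\phi)=\delta(L')+C^j(\phi)$ for $\phi\in H^0(\cB_0)$.
\item[(iii)] The lifting $L'$ has a full set of solutions if and only if $\delta(L')$ has zero $p$-curvature. In that case $\cV(L')$ is the kernel of $\delta(L')$.
\end{itemize}
\end{prop}

\begin{proof}
For $j=1$, assertion (i) is Lemma \ref{refine}. We assume (i) for $j$, and prove (ii) and (iii) for $j$ and (i) for $j+1$.

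Work modulo $p^{j+1}$ on a chart. By the topological invariance of the \'etale site, its coordinate ring is induced from an \'etale algebra over $W_{j+1}[z^{p^{j+1}}]$, which $z\partial_z$ kills. So $\cO_X$ is graded modulo $p^{j+1}$, and $z\partial_z$ acts as multiplication by the degree.

Lift the frame in (i), preserving \eqref{shape}, and define $\nabla^0$ by the formula in (i). Then $\cJ$ is graded modulo $p^{j+1}$, the operator $\nabla^0_{z\partial_z}$ acts by the degree, and
\[
\nabla_{L'}=\nabla^0+p^j\phi\,dz/z,\qquad\phi\in\cK_0 .
\]
A section $s=\sum s_m$ is horizontal modulo $p^j$ exactly when $p^j$ divides every $ms_m$. Hence the reductions $\bar s$ of such sections are exactly the sections of degree $0 \bmod p^j$. This shows how the second sentence of (i) follows from the first, at every level.

For such a section $s$ over $U$, set
\[
\delta(L')(\bar s):=C^j\big(p^{-j}\nabla_{L'}s\big),
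\]
where $C^j$ is the iterated Cartier operator on $\cV(L)$-valued forms. On the chart it is the projection onto degree $0 \bmod p^j$, so
\[
\delta(L')(\bar s)=\Big(\sum_{c=0}^{p-1}c\,\bar s_{cp^j}+C^j(\phi)\bar s\Big)\frac{dz_j}{z_j}.
\]
Thus $\delta(L')$ is well defined and equals $\delta^0+C^j(\phi)$, where $\delta^0$ is the connection of the local refinement given by our frame. This proves (ii). If $L'$ has a full set of solutions, their reductions are horizontal for $\delta(L')$, so its $p$-curvature vanishes.

Conversely, suppose that this $p$-curvature vanishes. Lift the homogeneous components of $\phi$ to homogeneous maps $\phi_m:\cJ\to\cJ^\ell$, where $0\le m<p^{j+1}$, and put
\[
\gamma:=\sum_{p^j\nmid m}\frac{p^j}{m}\,\phi_m .
\]
Then $\gamma\equiv0\bmod p$ and $[\nabla^0_{z\partial_z},\gamma]=p^j\sum_{p^j\nmid m}\phi_m$. Changing the frame by $1-\gamma$ preserves \eqref{shape} and removes these components from $\phi$. We may therefore assume $\phi=C^j(\phi)$.

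By Lemma \ref{refine}, the kernel of $\delta(L')$ has an adapted frame $\bar v'_a$, with integers $d'_a$. Lift $\bar v'_a$ to a section $v'_a$ all of whose components have degree $\equiv-d'_a \bmod p^j$, with $v'_n\in\cJ^\ell$. Then $(\nabla_{L',z\partial_z}+d'_a)v'_a$ is divisible by $p^j$. The quotient reduces modulo $p$ to
\[
z^{-d'_a}(\Theta^0+\phi)(z^{d'_a}\bar v'_a)=0,
\]
where $\Theta^0$ belongs to $\delta^0$. So the $v'_a$ form a frame as in (i) for $L'$. This proves (iii), and (i) for $j+1$.
\end{proof}

We call $\cV(L)$ the {\bf diagonal reduction} of $L$. Taking residues in (i) shows that the exponents of $L$ lie in $\Z/p^j\Z$ and agree with those of $\cV(L)$.

\subsection{Lifting ordinary opers}

\begin{thm}\label{lift}
Every ordinary dormant oper of level $N$ on the reduction of $X$ modulo $p$ is the diagonal reduction of exactly one operator over $W_N$ with a full set of solutions.
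\end{thm}

\begin{proof}
Let $\cV_j$ be its underlying oper of level $j$. For $j=1$ there is nothing to prove. Suppose that $L$ is the unique operator modulo $p^j$ with $\cV(L)=\cV_j$. Since $H^1(\cB_0)=0$, the liftings of $L$ form a nonempty torsor under $H^0(\cB_0)$. Since $C^j:H^0(\cB_0)\to H^0(\cB_j)$ is bijective, $\delta$ maps them bijectively onto $\mathrm{Conn}(\cV_j)$. By Proposition \ref{diag} (iii), exactly one lifting has diagonal reduction $\cV_{j+1}$.
\end{proof}

\section{The three-pointed projective line}

In this section the datum is $(\PP^1,0+\infty,1,\cO)$ over an algebraically closed field of characteristic $p$, and $\cJ=\cO^n$ by means of $\theta$. For a dormant oper of level $j\geq1$, let $A$ be the set of exponents at $0$, and let $B$ be the set of negatives of the exponents at $\infty$. Let $\cB'_j\subseteq\cB_j$ be defined by $\phi(0)=\phi(\infty)=0$. Put $q:=p^j$, $\cE:=\cE_j$ and $\eta:=\eta_1=z^ev_n$, where $0\le e<q$.

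\subsection{Rigidity}

\begin{prop}\label{rigid}
We have $H^0(\cB'_j)=H^1(\cB'_j)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{local} (ii), the trace pairing makes $\cB'_j$ the Serre dual of the sheaf $\cG$ of endomorphisms of $\cE$ that preserve the two flags and kill $\eta$ in the fiber at $1$. We have
\[
\chi(\cG)=n^2-2\tbinom n2-n=0 .
\]
So it suffices to show $H^0(\cG)=0$. A section $\gamma$ is regular on $\cJ$ at $0$ and $\infty$. Near $1$ we have $\gamma(v_n)=z^{-e}\gamma(\eta)\in z^{q-e}\cJ$. Hence $\gamma$ is an endomorphism of $\cO^n$, that is, a constant matrix, and it kills $\ell$. It is horizontal, so it commutes with the residue of $\nabla_L$ at $0$. A generator of $\ell$ is cyclic for this residue, and therefore $\gamma=0$.
\end{proof}

\subsection{Interlacing at every level}

\begin{thm}\label{tripod}
The assignment $\cV\mapsto(A,B)$ is a bijection from the dormant opers of level $j$ onto the patterns of level $j$ with $r=1$. The exponent at $1$ is $|B|-|A|$.
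\end{thm}

\begin{proof}
{\it Injectivity.} At level $1$, the sets $A$ and $B$ determine the values of the coefficients $q_a\in H^0(\cO(D))$ at $0$ and $\infty$, hence the operator. If two refinements of an oper of level $j\geq1$ have the same exponents, their operators $\Theta$ agree on the fibers at $0$ and $\infty$. Their connections then differ by a section of $\cB'_j$, which is zero by Proposition \ref{rigid}.

{\it Necessity of interlacing.} Since the argument applies at each level, it suffices to show $A\prec B$ modulo $q$. Let $\cE[s,t]$ be the bundle on $X^{(j)}$ of sections of $\cV$ that are regular at $1$, have order at least $s$ at $0$, and have a pole of order at most $t$ at $\infty$. Let $\chi(s,t)$ be its Euler characteristic. Then
\begin{equation}\label{steps}
\chi(s+1,s-1)=\chi(s,s-1)-1_A(s),\qquad \chi(s+1,s)=\chi(s+1,s-1)+1_B(s).
\end{equation}
Global sections of $\cE[s,t]$ are vectors of Laurent polynomials with degrees in $[s,t]$. Hence $\chi(s,s-1)\le0$.

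By Serre duality, using the form $dx^q/x^q$ on $X^{(j)}$, the dual of $H^1(\cE[s+1,s-1])$ is the space of sections $\xi$ of $\cE^\vee$ over $\mathbb G_m$ for which $x^s\xi$ is a regular section of $\cJ^\vee$ at $0$ and $\infty$. Suppose that such a $\xi$ kills $\eta$ in the fiber at $1$. As in Proposition \ref{rigid}, $\xi$ is then regular on $\cJ$ at $1$ and kills $\ell$ there. So $x^s\xi$ is a constant covector killing $\ell$. Since $\xi$ is horizontal, this covector is an eigenvector of the residue at $0$, and cyclicity forces it to vanish. Thus $h^1\le1$ and $\chi(s+1,s-1)\geq-1$.

It follows that all the numbers in \eqref{steps} lie in $\{0,-1\}$. The elements of $A$ and $B$ therefore alternate, with $A$ taken first at a common element. This is \eqref{inter}.

{\it Existence.} Given a pattern, choose nonnegative integers as in \eqref{inter}. Put $P(T):=\prod(T-a_i)$, $Q(T):=\prod(T-b_i)$ and $e:=\sum(b_i-a_i)$. Over $\mathbb Q$, the operator $P(\theta)-xQ(\theta)$ has the solutions
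\[
y_i=\sum_{m=a_i}^{b_i}c_mx^m,\qquad c_m=\prod_{s=a_i}^{m-1}\frac{Q(s)}{P(s+1)} .
\]
We count valuations in the manner of Christol \cite{Ch}. All the linear factors above are nonzero and smaller than $q$ in absolute value. Hence $\operatorname{ord}_p(c_m)$ is the sum, over $1\le l<j$, of
\[
\#\{s\in[a_i,m-1]: s\in B \bmod p^l\}-\#\{s\in[a_i+1,m]: s\in A\bmod p^l\}.
\]
By interlacing modulo $p^l$, this difference is $0$ or $1$, and it is $0$ for $m=b_i$. So $y_i\in\Z_{(p)}[x]$, and its lowest and highest coefficients are units.

By Abel's formula, the Wronskian with respect to $\theta$ is
\[
\prod_{i<i'}(a_{i'}-a_i)\cdot x^{\sum a_i}(1-x)^e,
\]
and the constant is a unit. Let $\cV$ be the $\cO_j$-span of the jets of the reductions of the $y_i$. Dividing these jets by $x^{a_i}$, respectively $x^{b_i}$, gives adapted frames at $0$ and $\infty$.

At $1$, the local exponents in characteristic zero are $0,\dots,n-2,n-1+e$. So the $\Z_{(p)}$-span of the $y_i$ has a basis whose last member vanishes to order $n-1+e$. Take the jets of this basis and divide the last one by $(x-1)^e$. The resulting vector lies in $\cJ^\ell$, and the formula for the Wronskian shows that we obtain a frame modulo $p$. Thus $\cV$ is a dormant oper with exponents $A$, $B$ and $e$.
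\end{proof}

\section{Curves of genus zero and one}

We now degenerate to a chain or a cycle of three-pointed lines and count the resulting patterns.

\subsection{Degeneration}

Consider data with $\cL=\cO$, where either $X$ has genus $0$ and $\Sigma$ consists of two points, or $X$ has genus $1$ and $\Sigma$ is empty. In genus $1$, patterns are required to satisfy $A_0=A_r$.

\begin{thm}\label{main}
For a general datum of either type over $W_N$, all dormant opers of level $N$ on its reduction are ordinary. Diagonal reduction is a bijection from the operators with a full set of solutions onto these opers. They are in bijection with the patterns of level $N$, in such a way that $e_i=|A_i|-|A_{i-1}|$ and, in genus $0$, $A=A_0$ and $B=A_r$.
\end{thm}

\begin{proof}
By Lemma \ref{spread} and Theorem \ref{lift}, it suffices to treat the dormant opers on the geometric generic curve. Choose a stable pointed curve $X$ over a complete discrete valuation ring $R$ of characteristic $p$ with algebraically closed residue field, as follows. Its generic fiber maps to the generic point of the moduli stack. Its special fiber $\bar X$ is a chain or cycle of $r$ projective lines, with $t_i=1$ on the $i$-th line and with $\infty$ on each line glued to $0$ on the next. In genus $0$, the two ends form $\Sigma$. Let $Z$ be the set of nodes and ends. The sheaf $\omega^\vee$ has a generator $\theta$ restricting to $x\frac d{dx}$ on each line.

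{\it The special fiber.} A dormant oper on $\bar X$ is a collection of dormant opers on the lines whose gradings agree at the nodes. The homogeneous lines at a node are the eigenlines of the companion matrix. So the condition is that the set $B$ of each line equal the set $A$ of the next. By Theorem \ref{tripod}, the opers of level $j$ on $\bar X$ correspond to the patterns of level $j$.

For $j\geq1$, evaluation maps $\cB_j$ onto the diagonal matrices at the points of $Z$. Its kernel is the sum of the sheaves $\cB'_j$ of the lines. By Proposition \ref{rigid}, we have $H^1(\bar X,\cB_j)=0$ and
\begin{equation}\label{res}
H^0(\bar X,\cB_j)\xrightarrow{\ \sim\ }\prod_{P\in Z}\{\text{diagonal matrices}\}.
\end{equation}
Also, a section of $\cO_{\bar X}(D)$ is determined by its values on $Z$, and these are arbitrary. By Lemma \ref{local} (i), taking diagonal parts makes \eqref{res} true for $j=0$, and these isomorphisms commute with $C$. Hence every dormant oper on $\bar X$ is ordinary.

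{\it The generic fiber.} We show by induction on $j$ that every oper of level $j$ on the geometric generic fiber is defined over $R$ and ordinary, and that specialization is bijective. Let $\cV$ be an oper of level $j$ over $R$, and let $\nabla\in\mathrm{Conn}(\cV)$ have zero $p$-curvature over a finite extension of the fraction field. In view of Proposition \ref{hensel}, applied over $R$ and over its finite extensions, it suffices to prove that $\nabla$ is integral.

Suppose that it is not, and let $j\geq1$. Write $\nabla=\nabla^0+c^{-1}\phi$, where $\nabla^0$ and $\phi\in H^0(\cB_j)$ are integral, the reduction $\bar\phi$ is nonzero, and $c$ lies in the maximal ideal. Multiplying $\Theta^p=\Theta$ by $c^p$ and reducing gives $\bar\phi^p=0$. The values of $\bar\phi$ on $Z$ are diagonal and nilpotent, hence zero. This contradicts \eqref{res}.

For $j=0$, write $L=\theta^n+\sum q_a\theta^{n-a}$. After a further extension, there is a $c$ in the maximal ideal such that the $c^aq_a$ are integral and do not all reduce to zero. In the coordinates $(y,c\theta y,\dots,(c\theta)^{n-1}y)$ we have $c\nabla_\theta=c\theta-M$, where $M$ is the companion matrix of $T^n+\sum c^aq_aT^{n-a}$. The same computation gives $\bar M^p=0$ on $U$. This is impossible, because the characteristic polynomial of $\bar M$ is not $T^n$.

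Finally, exponents are constant along the marked sections. So they are as stated, by Theorem \ref{tripod}.
\end{proof}

The next statement uses the notation of \cite{W2}. There a {\it radius} is an $n$-element subset of $\Z/p^N\Z$, injective modulo $p$, taken up to translation.

\begin{cor}\label{etale}
Let $1<n<p$, and let $\rho$ consist of two arbitrary radii and $r\geq1$ radii of the form $\{0,\dots,n-2,c\}$. Then the projection $\Pi_{n,N,\rho,0,r+2,\F_p}$ from the stack of dormant $\mathrm{PGL}_n^{(N)}$-opers of radii $\rho$ is finite \'etale over a dense open substack of $\overline{\mathcal M}_{0,r+2}$.
\end{cor}

\begin{proof}
Negation preserves radii of the given form, so the sign convention is immaterial. Represent the radii by $A$, $-B$ and $\{0,\dots,n-2,n-1+e_i\}$. Since $p\nmid n$, we may translate $B$ so that $|B|-|A|=\sum e_i$.

Work over a local Artin ring with algebraically closed residue field. By \cite[\S\S5.5, 6.3]{W2}, the objects in question are the dormant $\mathrm{GL}_n^{(N)}$-opers with these exponents on the jet bundle of $\cO$ that is logarithmic at all the marked points. By the local decomposition into rank one pieces \cite[\S4.4]{W2}, such an oper amounts to its module of solutions. This is a rank $n$ $\cO_N$-submodule of $\cO_U$ with invertible Wronskian, having at each marked point a basis $z^d\cdot(\text{unit})$, where $d$ runs through the exponents.

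At $0$ and $\infty$ this is our definition. At $t_i$, the jets of such a basis give an adapted frame after the last one is divided by $z^{e_i}$. Conversely, let $y$ be the solution with jet $z^{e_i}v_n$, where $0\le e_i<p^N$. Then $y^{(n-1)}$ is $z^{e_i}$ times a unit, and the lower derivatives are divisible by $z^{e_i+1}$. So $(e_i+1)\cdots(e_i+n-1)$ is a unit, and $y$ is $z^{n-1+e_i}$ times a unit. The other $n-1$ solutions have independent $(n-2)$-jets, so they can be normalized to have orders $0,\dots,n-2$.

Thus the two moduli problems have the same geometric points and tangent spaces. By Theorem \ref{main} and \eqref{lin}, the generic fiber is finite and geometrically reduced. The projection is of finite type \cite[Theorem B]{W2}, and the assertion follows.
\end{proof}

\subsection{Counting patterns}

\begin{prop}\label{count}
The number of patterns $(A_0,\dots,A_r)$ of level $N$ is $\alpha_{n,r}(p)\beta_{n,r}(p)^{N-1}$. Both $\alpha_{n,r}$ and $\beta_{n,r}$ are polynomials in $p$ of degree $n(r+1)$. For $r=1$ the number is \eqref{hyp}.
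\end{prop}

\begin{proof}
Given nonempty subsets $A_0,\dots,A_r$ of $\Z/q\Z$, place a letter $i$ at $a+\frac i{r+1}\in\mathbb R/q\Z$ for each $a\in A_i$. Then $A_{i-1}\prec A_i$ says that the letters $i-1$ and $i$ alternate around the circle. Multiply the operators $h_i$ along the circle, putting later letters on the left. The trace of the product factors over the $r$ digits. It is $1$ if all consecutive pairs of letters alternate, and $0$ otherwise. It is also $0$ if $A_0$ is nonempty and some other $A_i$ is empty. Expanding the definition of $\alpha_{n,r}(p)$ now shows that it counts the patterns of level $1$.

Next, fix a pattern modulo $q=p^j$, and let $w$ be its word. To lift the pattern modulo $pq$ is to distribute the letters among $p$ consecutive copies of the interval $[0,q)$, giving subwords $w_0,\dots,w_{p-1}$. We have
\[
\tr\big(w_{p-1}(h)\cdots w_0(h)\big)=\tr\big(\sigma\circ(w_0(h)\otimes\cdots\otimes w_{p-1}(h))\big).
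\]
Summing over the distributions shows that the number of patterns lifting the given one is $\tr(\sigma\,w(H))$.

The $H_i$ commute with $\sigma$, and $H_i$ commutes with $H_{i'}$ when $|i-i'|>1$. So this trace is unchanged by rotating $w$ and by interchanging neighboring letters that differ by more than $1$. The positions of the letters can be numbered so that
\[
x_{i-1,m}<x_{i,m}<x_{i-1,m+1},\qquad x_{i,m+n}=x_{i,m}+q .
\]
These conditions define a convex set. It contains the point $x_{i,m}=mq/n+i\varepsilon$ for small $\varepsilon>0$. Along a segment in this set, equal or consecutive letters never meet, so the word changes only by the moves just described. Hence $\tr(\sigma\,w(H))=\beta_{n,r}(p)$ for every pattern.

Both $\alpha_{n,r}(p)$ and $\beta_{n,r}(p)$ count placements of $n(r+1)$ letters in $p$ ordered slots, under a condition unaffected by empty slots. So each has the form $\sum_{m\le n(r+1)}c_m\binom pm$, with $c_m$ independent of $p$ and $c_{n(r+1)}>0$.

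Let $r=1$. Choosing $a_1$ and the $2n$ gaps in \eqref{inter} gives $\alpha_{n,1}(p)=\frac pn\binom{p+n-1}{2n-1}$. The operators $H_0$ and $H_1$ generate $\mathfrak{sl}_2$. The trace of $\sigma\circ\mathrm{diag}(T,T^{-1})^{\otimes p}$ is $T^p+T^{-p}$, which is the difference of the irreducible characters of dimensions $p+1$ and $p-1$. On the irreducible representation of dimension $M$, the eigenvalues of $H_1H_0$ are $m(M-m)$ for $1\le m\le M$. This gives \eqref{hyp}.
\end{proof}

For $n=2$, formula \eqref{hyp} is $p^N/4$ times the number $(p^2-1)p^N(p^2+2)^{N-1}/3^N$ of Gauss parameters found in \cite[\S10.4]{W2}. This is as expected, since those parameters normalize one exponent at $0$ and order the two at $\infty$. For $n=3$ it reads
\[
\frac{p^2(p^2-1)(p^2-4)}{360}\left(\frac{p^2(p^2+1)(p^2+4)}{10}\right)^{N-1}.
\]

\section{Apparent singularities on curves of higher genus}

Let $g>1$ and $1<n<p$. In this section $\Sigma$ is empty, $\deg\cL=d$, and $r=nd+n(n-1)(g-1)=\deg\cJ$ is positive. We consider only opers with all $e_i=1$. We first construct one ordinary oper, and then use irreducibility.

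\subsection{An ordinary oper on the generic curve}

\begin{prop}\label{one}
The geometric generic datum of genus $g$ carries an ordinary dormant oper of level $1$ with all $e_i=1$.
\end{prop}

\begin{proof}
By Proposition \ref{hensel}, it suffices to find one on an irreducible rational curve with $g$ nodes. Put $m:=r/n$. Start from $A_0=\{0,\dots,n-1\}$, raise its elements by $1$ one at a time from the largest to the smallest, and repeat this $m$ times. Since $n<p$, this is a pattern of level $1$ with all $e_i=1$. Theorem \ref{main} gives an ordinary operator $L$ on $(\PP^1,0+\infty,D,\cO)$ with these exponents.

Put $P_1=0$ and $P'_1=\infty$, and choose further distinct points $P_2,P'_2,\dots,P_g,P'_g$ of $U$. Regard $L$ as an operator that is logarithmic at all $2g$ points, on the line bundle
\[
\cO\big((m+n-1)\infty-(n-1)\textstyle\sum_iP'_i\big),
\]
which has degree $d$. Its exponents are $0,\dots,n-1$ at each $P_i$, and their negatives at each $P'_i$. So $L$ descends to the curve obtained by gluing $P_i$ to $P'_i$.

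Let $\cB_j^+\supseteq\cB_j$ ($j=0,1$) be the sheaves on $\PP^1$ for the enlarged logarithmic structure. The change of line bundle does not affect them. We claim that $C:\cB_0^+/\cB_0\to\cB_1^+/\cB_1$ is bijective at each of the $2g-2$ new points.

At such a point, choose solutions $y_a$ of order $a$ for $0\le a<n$, and write $(0,\dots,0,1)=\sum_b y_b^*\operatorname{jet}(y_b)$ in non-logarithmic jets. By Cramer's rule, $y_b^*$ has order $n-1-b$. A section of $\cB_0^+$ is a differential operator $M$ of order less than $n$ such that $M(y_a)$ has a pole of order at most $n-a$. Since $C$ preserves residues, Lemma \ref{local} (ii) shows that its image in $\cB_1^+/\cB_1$ is the triangular matrix
\[
\big(\operatorname{Res}\,y_b^*\,M(y_a)\,dz\big)_{b\geq a}.
\]
If this matrix vanishes, then every $M(y_a)$ is regular, so $M\in\cB_0$. Both quotients have dimension $n(n+1)/2$, and the claim follows.

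Since $L$ is ordinary and $H^1(\cB_0)=0$, the claim implies that $C:H^0(\cB_0^+)\to H^0(\cB_1^+)$ is bijective. By Lemma \ref{local} (i), the sections that descend to the nodal curve are cut out on both sides by the same matching conditions on diagonal parts, and $C$ preserves diagonal parts. So the descended oper is ordinary.
\end{proof}

\subsection{The Verschiebung formula}

\begin{thm}\label{genus}
There is an integer $d_0=d_0(g,n,p)$ such that the following holds for $d\geq d_0$ and every $N$. For a general datum over $W_N$, the dormant opers of level $N$ with all $e_i=1$ are ordinary, and each is the diagonal reduction of exactly one operator. Their number $s_N$ satisfies $0<s_1<\infty$ and $s_N=s_1\,(p^g\deg(\mathrm{Ver}^n_g))^{N-1}$.
\end{thm}

\begin{proof}
By Lemma \ref{spread} and Theorem \ref{lift}, we may work with the geometric generic datum. Let $(X,\cL)$ be geometric generic, take $D$ generic over its field of definition, and let $F$ denote relative Frobenius.

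{\it Level one.} Let $Q$ parametrize the pairs $(\cE,\lambda)$, where $\cE$ is a bundle of rank $n$ and degree $0$ on $X^{(1)}$ and $\lambda:F^*\cE\to\cL$ has nonzero Wronskian with reduced divisor. This is an open subscheme of a Quot scheme of $F_*\cL$. At a simple zero of the Wronskian the vanishing orders of the solutions are $0,\dots,n-2,n$. Hence the opers of level $1$ with all $e_i=1$ are exactly the points of $Q$ with divisor $D$, and $\cE=\cE_1$.

Taking jets gives an injection $F^*\cE\to\cJ$ with torsion cokernel. Therefore
\[
h^1(F^*\cE^\vee\otimes\cL)\le h^1(\cJ^\vee\otimes\cL)\le\sum_{a=1}^nh^0(\omega^a)=n^2(g-1)+1=:h .
\]
The stack of bundles $\cE$ is smooth and irreducible of dimension $n^2(g-1)$. By the Harder--Narasimhan stratification, it has an open substack $\mathcal U$ of finite type whose complement has codimension greater than $h$. Choose $d_0$ so that $H^1(F^*\cE^\vee\otimes\cL)=0$ on $\mathcal U$ for $d\geq d_0$.

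The part $Q^\circ$ of $Q$ over $\mathcal U$ is then open in a vector bundle of rank $n(d+1-g)$ over $\mathcal U$. If nonempty, it is irreducible of dimension $n(d+1-g)+n^2(g-1)=r$. By the bound on $h^1$, the rest of $Q$ has dimension less than $r$.

Since $D$ is generic, all the opers in question lie over the generic point of $Q^\circ$. So they are finite in number and their bundles $\cE_1$ are generic. By Proposition \ref{one} one of them is ordinary, hence all are.

{\it Higher levels.} If all $e_i=1$, the bundles $\cE_j$ have a common local basis, so $F^*\cE_{j+1}=\cE_j$. Conversely, let $\cE_{j+1}$ be any Frobenius descent of $\cE_j$. At $t_i$, choose a local basis of it whose last vector has value $\eta_i$, and divide that vector by $z$. This gives an adapted frame with $e_i=1$. So when $\cE_j$ is stable, the refinements correspond to the isomorphism classes of bundles with Frobenius pull-back $\cE_j$. These bundles are stable of degree $0$.

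Let $\mathcal N=F_*\cO/\cO$ be the bundle of locally exact forms. It has no cohomology, because the generic curve is ordinary. By Raynaud \cite[Th\'eor\`eme 4.1.1]{Ra}, neither does its twist by a general line bundle of degree $0$. Specializing $\cE$ to a sum of general line bundles shows that $\mathcal N\otimes\End(\cE)$ has no cohomology for generic $\cE$. Thus $F^*$ is dominant and generically \'etale on the moduli of stable bundles (compare \cite[Appendix A]{Os}). Tensoring bundles of trivial determinant by line bundles of degree $0$ shows that its degree is $p^g\deg(\mathrm{Ver}^n_g)$. Hence a generic $\cE_j$ has exactly this many descents, and they are again generic.

Finally, $C:\cB_j\to\cB_{j+1}$ is a surjection of sheaves that preserves the residues at the $t_i$. By Lemma \ref{local} (ii), its kernel is therefore $\mathcal N\otimes\End(\cE_{j+1})$. This has no cohomology, so $C$ is bijective on global sections and all the opers are ordinary.
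\end{proof}

\begin{thebibliography}{MW}

\bibitem[BH]{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, {\it Invent. Math.} {\bf 95} (1989), 325--354.

\bibitem[Ch]{Ch} G. Christol, Fonctions hyperg\'eom\'etriques born\'ees, {\it Groupe d'\'etude d'analyse ultram\'etrique} {\bf 14} (1986--87), expos\'e 8.

\bibitem[Ih]{Ih} Y. Ihara, Schwarzian equations, {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 21} (1974), 97--118.

\bibitem[Ka1]{Ka1} N. M. Katz, Nilpotent connections and the monodromy theorem: applications of a result of Turrittin, {\it Publ. Math. IH\'ES} {\bf 39} (1970), 175--232.

\bibitem[Ka2]{Ka2} N. M. Katz, {\it Exponential Sums and Differential Equations}, Ann. of Math. Stud. {\bf 124}, Princeton Univ. Press, 1990.

\bibitem[KW]{KW} Y. Kondo and Y. Wakabayashi, Explicit computation of the generic degree of the generalized Verschiebung in rank two, arXiv:2509.03993.

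\bibitem[Mo]{Mo} S. Mochizuki, {\it Foundations of $p$-adic Teichm\"uller Theory}, AMS/IP Stud. Adv. Math. {\bf 11}, 1999.

\bibitem[MW]{MW} K. Mori and Y. Wakabayashi, Generalized hypergeometric equations and $2$d TQFT for dormant opers in characteristic $\le7$, arXiv:2509.03994.

\bibitem[Os]{Os} B. Osserman, The generalized Verschiebung map for curves of genus $2$, {\it Math. Ann.} {\bf 336} (2006), 963--986.

\bibitem[Ra]{Ra} M. Raynaud, Sections des fibr\'es vectoriels sur une courbe, {\it Bull. Soc. Math. France} {\bf 110} (1982), 103--125.

\bibitem[W1]{W1} Y. Wakabayashi, A theory of dormant opers on pointed stable curves, {\it Ast\'erisque} {\bf 432} (2022).

\bibitem[W2]{W2} Y. Wakabayashi, Arithmetic liftings and $2$d TQFT for dormant opers of higher level, arXiv:2209.08528.

\bibitem[Zh]{Zh} S. Zhang, Polynomiality of the generalized Verschiebung degree, arXiv:2606.26070.

\end{thebibliography}

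\end{document}
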